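\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainte}{Theorem}
\renewcommand{\themainte}{\Alph{mainte}}
\newtheorem{te}{Theorem}[section]
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[te]{Remark}

\newcommand{\gk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\os}{\mathcal{O}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}

\title{Rank $2$ Ulrich bundles on double coverings\\ of projective space, by linear algebra}
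\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a double covering of $\p^n$ branched in degree $2m$, with $n\ge3$ and $m\ge 2$. Vacca proved that a general $X$ carries a rank $2$ Ulrich bundle exactly when $n=3$ and $m\le4$. He also described the zero loci of the sections of these bundles and found reduced components of dimension $5,6,0$ in their moduli spaces. We deduce these results from one $4\times4$ matrix, without the Hartshorne--Serre correspondence, normal bundles of curves or computer algebra. In characteristic $0$ the argument shows that, for general $X$, the whole moduli space of rank $2$ Ulrich bundles is smooth.
\end{abstract}

\section*{Introduction}

A vector bundle on a finite covering of projective space can be studied through its direct image, together with the action of the functions of the covering. When the direct image is trivial, all the information is contained in some matrices of polynomials. This happens precisely for the following class of sheaves.

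\medskip
\noindent\textbf{Definition.} Let $f:X\to\p^n$ be finite and surjective, and put $\os_X(1)=f^*\os_{\p^n}(1)$. A non-zero coherent sheaf $\e$ on $X$ is \emph{Ulrich} if all the cohomology groups of $\e(-1),\dots,\e(-n)$ vanish.

\subsection*{Origins}

The notion comes from commutative algebra \cite{Ul}. Eisenbud and Schreyer \cite{ES} asked whether such sheaves always exist, and in which minimal rank; see \cite{An} for an account of the recent counterexamples. For complete intersections, existence follows from the matrix factorisations of Herzog, Ulrich and Backelin \cite{HUB}. Double and cyclic coverings of $\p^n$ are treated in \cite{KNP} and \cite{PP}, and some abelian ones in \cite{BP}. Sebastian and Tripathi \cite{ST} showed that rank $2$ is attained on a general double plane.

The rank $2$ problem for double coverings of dimension $n\ge3$ was solved in Vacca's thesis \cite{V1}. The later article \cite{V2} treats these bundles together with the other arithmetically Cohen--Macaulay ones of rank $2$.

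\subsection*{Our work}

We give a simpler proof of Vacca's solution, which we split in two statements. In both, the field $\gk$ is algebraically closed of characteristic different from $2$, and $f:X\to\p^n$ is the double covering $t^2=b$, where $b$ is a form of degree $2m$. We call $\iota$ its involution and $R=\{t=0\}$ its ramification divisor.

\begin{mainte}[Vacca]\label{A}
Suppose that $X$ is smooth and $n\ge3$. These conditions are equivalent:
\begin{enumerate}
\item[i)] there are forms $p_0,\dots,p_4$ of degree $m$ with $b=p_0^2+p_1p_2+p_3p_4$;
\item[ii)] $f$ maps some closed subscheme $Y\subset X$ isomorphically onto a complete intersection of type $(m,m)$;
\item[iii)] $X$ carries an Ulrich sheaf $\e$ of rank $2$.
\end{enumerate}
Every such $\e$ is a slope-stable vector bundle. The subschemes in ii) are exactly the zero schemes of the non-zero sections of these bundles, and each such section gives an exact sequence
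\begin{equation}\label{serre}
0\to\os_X\to\e\to\id_Y(m)\to0 .
\end{equation}
Finally, $\iota^*\e\cong\e$ if and only if the zero scheme of some non-zero section of $\e$ is a subscheme of $R$.
\end{mainte}

\begin{mainte}[Vacca]\label{B}
Let $n\ge3$, $m\ge2$ and let $b$ be general. Then $X$ carries a rank $2$ Ulrich sheaf if and only if $n=3$ and $m\in\{2,3,4\}$. In these three cases $2$ is the minimal rank of an Ulrich sheaf, and there is a stable Ulrich bundle $\e$ of rank $2$ with $\Ext^2(\e,\e)=0$ and, respectively, $\dim\Ext^1(\e,\e)=5,6,0$.

In characteristic $0$ this holds for every rank $2$ Ulrich bundle on $X$, so their moduli space is smooth of pure dimension $5,6,0$.
\end{mainte}

The last sentence is slightly stronger than the corresponding one in \cite{V1}, which provides generically smooth components over $\C$. The proof rests on three short computations.

\begin{itemize}
\item In \cite{V1} one passes from a bundle to the shape of $b$ by analysing the direct image of the ideal of a zero locus, and from $Y$ to a bundle by the Hartshorne--Serre construction. We observe instead that the coefficient of $t$ in the wedge product of two sections is a symplectic form on $H^0(\e)$. In a symplectic basis, multiplication by $t$ is the matrix \eqref{matrix} below, and Theorem~\ref{A} can be read from its entries.

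\item As in \cite{V1}, existence reduces to finding five forms of degree $m$ in four variables whose ideal contains all forms of degree $2m$. There this is checked with Macaulay2; see also \cite[Appendix A]{V2}. In characteristic $0$ one could invoke Stanley's application of the hard Lefschetz theorem \cite{St}, but it does not extend to small characteristic, see \cite[\S4.3]{LN}. Lemma~\ref{five} gives forms for which the check takes a few lines in any characteristic.

\item In \cite{V1} the groups $\Ext^i(\e,\e)$ are compared with the cohomology of the normal bundle of $Y$, which is then computed inside a projective bundle. We notice that the commutator with the matrix \eqref{matrix} is made of two Koszul differentials. This gives all these groups at once, on every smooth $X$ of dimension $3$.
\end{itemize}

Several underlying ideas are classical. Ulrich bundles on cyclic coverings are described by matrices in \cite{VdB}; we follow the treatment of quadrics in \cite{Be2}. Our normal form is an analogue of the Pfaffian representations of \cite{Be1}. The matrix \eqref{matrix} is the one that defines the spinor bundles on a four-dimensional quadric \cite{Ot}, and an equivalent matrix is used in \cite{V1} to prove i)$\,\Rightarrow\,$iii). Counting parameters modulo the orthogonal group is standard for sums of squares, see \cite[Conjecture 1.2]{LORS}.

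We also include a self-contained proof of the other general existence theorem of \cite{V1}, on divisorial coverings, with the same bound on the rank (Theorem~\ref{divisorial}). Its construction is a condensed form of the one in \cite{HUB}, and it is not used afterwards. We do not revisit the results of \cite{V1} on higher ranks, positivity and restriction to surfaces.

\subsection*{Content}

Section~1 lists the standard facts we use. Section~2 constructs Ulrich sheaves from matrices. Section~3 proves Theorem~\ref{A} and the negative half of Theorem~\ref{B}. Section~4 deals with moduli and completes the proof of Theorem~\ref{B}.

\section{Conventions and preliminaries}

Put $S=\gk[x_0,\dots,x_n]$ and let $S_l$ be its part of degree $l$. Following \cite{V1}, a \emph{divisorial covering} is the projection $f:X\to\p^n$ of a hypersurface $X\subset\p(1^{n+1},m)$ with equation
\[F(t)=t^d+b_1t^{d-1}+\dots+b_d,\qquad b_i\in S_{im},\quad \deg t=m\ge1 .\]
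In Lemma~\ref{dictionary} and Theorem~\ref{divisorial} the field is arbitrary. Elsewhere, unless we say otherwise, $\gk=\overline\gk$, $\operatorname{char}\gk\ne2$ and $F=t^2-b$. In this case $f_*\os_X=\os\oplus\os(-m)$, so that
\[H^0(X,\os_X(l))=S_l\oplus tS_{l-m},\]
and $X$ is smooth if and only if the branch divisor $B=\{b=0\}$ is. We write $\ext^i$ for $\dim\Ext^i$.

We use three standard facts.
\begin{enumerate}
\item[(F1)] A non-zero coherent sheaf $\e$ is Ulrich if and only if $f_*\e$ is a trivial bundle; apply \cite[Proposition 2.1]{ES} to $f_*\e$. Such an $\e$ is globally generated and has $H^0(\e(-l))=0$ for $l>0$. If $X$ is smooth, it is locally free by the Auslander--Buchsbaum formula.

\item[(F2)] If $X$ is a smooth double covering and $n\ge3$, then $\Pic X=\Z\cdot\os_X(1)$. Indeed, a local complete intersection ring that is factorial in codimension $\le3$ is factorial \cite[XI, Corollaire 3.14]{SGA2}. The cone $\operatorname{Spec}S[t]/(t^2-b)$ has dimension at least $4$ and is smooth away from its vertex, so its homogeneous primes of height one are principal. (In \cite{V1} this property of $\Pic X$ is a hypothesis in Theorem~\ref{A}, and is quoted from the literature over $\C$.)

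\item[(F3)] In characteristic $0$, the moduli space of stable sheaves is smooth of dimension $\ext^1(\e,\e)$ at any point $[\e]$ with $\Ext^2(\e,\e)=0$ \cite[Corollary 4.5.2]{HL}.
\end{enumerate}

\begin{lem}\label{dictionary}
Ulrich sheaves $\e$ on a divisorial covering correspond to pairs $(W,A)$, where $W\neq0$ is a finite-dimensional vector space and $A\in\End(W)\otimes S_m$ satisfies $F(A)=0$. Here $W=H^0(\e)$ and $A$ is multiplication by $t$. Isomorphic sheaves correspond to conjugate matrices, and $f_*\sEnd(\e)$ is the subsheaf of $\End(W)\otimes\os_{\p^n}$ of the matrices commuting with $A$.
\end{lem}
\begin{proof}
Since $f$ is affine, $f_*$ identifies coherent sheaves on $X$ with coherent $f_*\os_X$-modules. Such a module is a coherent sheaf $\mathcal G$ on $\p^n$ with a map $t:\mathcal G\to\mathcal G(m)$ satisfying $F(t)=0$, and morphisms of modules are the morphisms commuting with $t$. By (F1), the Ulrich condition means $\mathcal G=W\otimes\os_{\p^n}$.
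\end{proof}

If $X$ is integral, the rank of $\e$ is $(\dim W)/d$. On a double covering, $\iota^*\e$ corresponds to $(W,-A)$.

\section{Ulrich sheaves and matrix factorisations}

We first produce a matrix as in Lemma~\ref{dictionary} for any divisorial covering, then one of size $4$ for a general double covering of $\p^3$ with $m=2,3,4$.

\subsection{Divisorial coverings}

Put $L=\gk t\oplus S_m$. Each monomial of $F$ is a product of $d$ elements of $L$, so the next theorem always applies. We denote by $\varphi$ Euler's function.

\begin{te}\label{divisorial}
Let $\gk$ be any field, and write $F$ as a sum of $s$ products of $d$ elements of $L$. Then $X$ carries an Ulrich sheaf $\e$ with $h^0(\e)=\varphi(d)d^{s-1}$, hence of rank $\varphi(d)d^{s-2}$ if $X$ is integral. If $z^d-1$ splits over $\gk$, the factor $\varphi(d)$ can be omitted.
\end{te}
\begin{proof}
Let $\Phi_d$ be the $d$-th cyclotomic polynomial. Put $\Lambda=\gk$ in the split case and $\Lambda=\gk[z]/(\Phi_d)$ otherwise. For a root $\zeta\in\Lambda$ of $\Phi_d$ we have $\prod_{j\in\Z/d}(u-\zeta^jv)=u^d-v^d$ in $\Lambda[u,v]$.

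Consider $\Z/d$-graded $\Lambda[x_0,\dots,x_n,t]$-modules whose pieces are all free of the same rank $N$. A \emph{root of $g$ of size $N$} is an endomorphism $T$ of degree $1$ of such a module, given by a matrix with entries in $\Lambda\otimes L$, with $T^d=g$. A product of $d$ elements of $L$ has a root of size $1$: multiply the $j$-th piece by the $j$-th factor.

Let $T,T'$ be roots of $g,g'$ of sizes $N,1$. On the tensor product of the two modules, let $T''$ act on the piece of degree $j$ as $T\otimes1-\zeta^j(1\otimes T')$. Since $T\otimes1$ and $1\otimes T'$ commute, the identity above shows that $T''$ is a root of $g-g'$, of size $dN$. Signs can be absorbed in the factors, so by induction $F$ has a root of size $N=d^{s-1}$.

Let $tC-D$, with $C$ constant and $D$ free of $t$, be the matrix of this root from degree $0$ to degree $1$. Then $F(t)\cdot I=M(t)(tC-D)$, where $M(t)$ is the product of the other $d-1$ matrices. Comparing the coefficients of $t^d$ shows that $C$ is invertible. Thus $F(t)\cdot I$ is divisible on the right by $t-A$, with $A=C^{-1}D$, and therefore $F(A)=0$. Apply Lemma~\ref{dictionary} to the $\gk$-vector space $W=\Lambda^N$.
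\end{proof}

\subsection{Rank $2$ sheaves on double coverings of $\p^3$}

For $p=(p_0,\dots,p_4)$ put $Q(p)=p_0^2+p_1p_2+p_3p_4$ and
\begin{equation}\label{matrix}
A(p)=\begin{pmatrix}
p_0&p_1&0&p_3\\
p_2&-p_0&-p_3&0\\
0&-p_4&p_0&p_2\\
p_4&0&p_1&-p_0
\end{pmatrix},\qquad\text{so that}\qquad A(p)^2=Q(p)\cdot I .
\end{equation}
By Lemma~\ref{dictionary}, each $p\in S_m^5$ defines an Ulrich sheaf $\e_p$ on the covering $t^2=Q(p)$, of rank $2$ when the latter is integral. We are thus led to the morphism
\[\sigma:S_m^5\to S_{2m},\qquad p\mapsto Q(p).\]
Its differential at $p$ sends $h$ to $2p_0h_0+p_2h_1+p_1h_2+p_4h_3+p_3h_4$. Hence $\sigma$ is smooth exactly on the open set
\[\Omega=\{p\in S_m^5:\ \text{the ideal }(p_0,\dots,p_4)\text{ contains }S_{2m}\}.\]

\begin{lem}\label{five}
Let $S=\gk[x,y,z,w]$ and choose $\lambda\in\gk$ such that $1,\lambda,\dots,\lambda^4$ are distinct. Put
\[g_2=xy,\qquad g_3=xyz+xyw+xzw+yzw,\qquad g_4=(xy-zw)(xy-\lambda zw).\]
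For $m=2,3,4$ the ideal $I=(x^m,y^m,z^m,w^m,g_m)$ contains $S_{2m}$.
\end{lem}
\begin{proof}
We need only consider monomials of degree $2m$ with all exponents less than $m$.

For $m=2$ the only one is $xyzw$, a multiple of $g_2$.

For $m=3$, up to permuting the variables, they are $x^2y^2zw$ and $x^2y^2z^2$. The first is congruent to $x^2y\,g_3$ modulo $(x^3)$. The second differs from $xyz\,g_3$ by three monomials of the first kind.

For $m=4$ put $\xi=xy$ and $\eta=zw$. The exchanges $x\leftrightarrow y$ and $z\leftrightarrow w$ preserve $I$, so we may assume that our monomial is $x^az^c\xi^i\eta^j$ with $a,c\le3$. Put $\alpha=4-a$, $\beta=4-c$ and $e=i+j$. As the degree is $8$, we have $e=(\alpha+\beta)/2$, and $1\le e\le4$. The ideal
\[J=\{h\in\gk[\xi,\eta]:\ x^az^ch\in I\}\]
contains $\xi^\alpha$, $\eta^\beta$ and $g_4=(\xi-\eta)(\xi-\lambda\eta)$. In particular it contains two distinct monomials of degree $e$: these are $\xi^e,\eta^e$ if $\alpha=\beta$, they are $\xi^e,\xi^{e-1}\eta$ if $\alpha<\beta$, and they are $\eta^e,\eta^{e-1}\xi$ if $\alpha>\beta$.

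Modulo $g_4$, a binary form of degree $e$ is determined by its values at $(1,1)$ and $(\lambda,1)$. For $\xi^l\eta^{e-l}$ these values are $(1,\lambda^l)$, and any two of these vectors span $\gk^2$. So $J$ contains every form of degree $e$, and in particular $\xi^i\eta^j$.
\end{proof}

\begin{co}\label{existence}
For $n=3$ and $m=2,3,4$, a general $b\in S_{2m}$ equals $Q(p)$ for some $p\in\Omega$. In particular, the general covering carries the rank $2$ Ulrich bundle $\e_p$.
\end{co}
\begin{proof}
By Lemma~\ref{five}, $\Omega$ is not empty. Smooth morphisms are open, so $\sigma(\Omega)$ is open and dense. Moreover a general $b$ defines a smooth covering, on which $\e_p$ is locally free by (F1).
\end{proof}

\section{Geometry of rank $2$ Ulrich bundles on double coverings}

From now on $X$ is a smooth double covering and $n\ge3$. We show that the $\e_p$ are the only rank $2$ Ulrich sheaves on $X$, and then read their properties from the matrix. Note that, if $b=Q(p)$,
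\begin{equation}\label{nozero}
p_0,\dots,p_4\ \text{ have no common zero in }\p^n,
\end{equation}
because such a zero would be a singular point of $B$.

\subsection{The normal form}

\begin{pr}\label{normal}
Let $\e$ be a rank $2$ Ulrich sheaf on $X$, corresponding to $(W,A)$.
\begin{enumerate}
\item[1)] $\e$ is a slope-stable bundle and $\det\e\cong\os_X(m)$.
\item[2)] There is a symplectic form $\omega$ on $W$ such that $u\wedge v=\omega((t+A)u,v)$ in $H^0(\os_X(m))$ for all $u,v\in W$.
\item[3)] Let $e_1,\dots,e_4$ be any basis of $W$ in which $\omega$ has matrix $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. In this basis $A=A(p)$ for some $p\in S_m^5$ with $Q(p)=b$.
\end{enumerate}
\end{pr}
\begin{proof}
\textbf{1)} By (F1) and (F2), $\e$ is locally free and $\det\e\cong\os_X(c)$ for some $c$. On the preimage $C$ of a general line we have $\chi(\e|_C)=4$ and $\chi(\os_C)=2-m$, as one sees by pushing forward. Riemann--Roch gives $4=2c+2(2-m)$, so $c=m$. If $\os_X(a)\subset\e$ then $a\le0<m/2$ by (F1). In view of (F2), this proves slope-stability.

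\textbf{2)} Since $H^0(\os_X(m))=\gk t\oplus S_m$, we can write
\[u\wedge v=t\,\omega(u,v)+\theta(u,v),\]
where $\omega$ and $\theta$ are alternating, with values in $\gk$ and $S_m$ respectively. Extend them $S$-bilinearly. In $\e(m)$ we have $tu=Au$, hence $t(u\wedge v)=Au\wedge v$, that is
\[b\,\omega(u,v)+t\,\theta(u,v)=\theta(Au,v)+t\,\omega(Au,v)\qquad\text{in } S_{2m}\oplus tS_m .\]
Thus $\theta(u,v)=\omega(Au,v)$, which is the required formula. If $v$ lies in the kernel of $\omega$, the formula gives $u\wedge v=0$ for all $u\in W$. As $W$ generates the rank $2$ bundle $\e$, this forces $v=0$.

\textbf{3)} Written in $2\times2$ blocks, the fact that $\omega(Au,v)=\theta(u,v)$ is alternating says that
\[A=\begin{pmatrix}P&N\\N'&P^T\end{pmatrix}\qquad\text{with $N,N'$ alternating.}\]
Since $A^2=b\cdot I$ and $t^2-b$ is irreducible, the characteristic polynomial of $A$ is $(t^2-b)^2$. So $0=\operatorname{tr}A=2\operatorname{tr}P$. Hence $A$ has the shape \eqref{matrix}, and squaring it gives $b=Q(p)$.
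\end{proof}

\subsection{Zero loci}

\begin{pr}\label{zeros}
The zero schemes of the non-zero sections of rank $2$ Ulrich bundles on $X$ are exactly the subschemes $Y$ that $f$ maps isomorphically onto a complete intersection of type $(m,m)$. Each such section gives an exact sequence \eqref{serre}.
\end{pr}
\begin{proof}
Let $0\neq u\in W=H^0(\e)$. The wedge product is a perfect pairing on $\e$ and $W$ generates $\e$, so the zero scheme $Y$ of $u$ is cut out by the sections $u\wedge v$ with $v\in W$. By Proposition~\ref{normal} 2),
\begin{equation}\label{zeroscheme}
Y=\{(t+A)u=0\}.
\end{equation}
Complete $u=e_1$ to a basis as in Proposition~\ref{normal} 3). The first column of \eqref{matrix} gives
\begin{equation}\label{column}
Y=\{t+p_0=p_2=p_4=0\}.
\end{equation}
These three equations imply $t^2=b$. So $Y$ is the graph of $-p_0$ over $Z=\{p_2=p_4=0\}\subset\p^n$, and $f$ maps it isomorphically onto $Z$. If a non-constant form $g$ divided $p_2$ and $p_4$, then $Y$ would contain a divisor of $X$. By (F2) we would get a non-zero section of $\e(-l)$ with $l>0$, against (F1). Hence $Z$ is a complete intersection, $Y$ has codimension $2$, and the Koszul complex of $u$ is \eqref{serre}.

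Conversely, let $Y$ map isomorphically onto a complete intersection $Z=\{p_2=p_4=0\}$ of type $(m,m)$. As $n\ge3$, the Koszul resolution of $Z$ gives $H^0(\os_Z(l))=(S/(p_2,p_4))_l$ for all $l$. So $t|_Y=-p_0|_Y$ for some $p_0\in S_m$. Then $b-p_0^2$ vanishes on $Z$, and hence equals $p_1p_2+p_3p_4$ for some $p_1,p_3\in S_m$. Now $Y$ is given by \eqref{column}, so by \eqref{zeroscheme} it is the zero scheme of the first basis section of $\e_p$.
\end{proof}

\subsection{The involution}

\begin{pr}\label{involution}
A rank $2$ Ulrich bundle $\e$ satisfies $\iota^*\e\cong\e$ if and only if it has a non-zero section whose zero scheme $Y$ is a subscheme of $R$.
\end{pr}
\begin{proof}
By Lemma~\ref{dictionary}, $\iota^*\e\cong\e$ means that $gA=-Ag$ for some $g\in GL(W)$. Given such a $g$, take an eigenvector $u$ of it. Then $g(t+A)u$ is a non-zero scalar multiple of $(t-A)u$. By \eqref{zeroscheme} both $(t+A)u$ and $(t-A)u$ vanish on the zero scheme of $u$, and so does $t$.

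Conversely, suppose that $t$ vanishes on the scheme \eqref{column}. Then $p_0=\alpha p_2+\beta p_4$ with $\alpha,\beta\in\gk$, so
\[Ae_1=p_2e_2'+p_4e_4',\qquad\text{where}\quad e_2'=e_2+\alpha e_1,\quad e_4'=e_4+\beta e_1 .\]
The vectors $e_2',e_4'$ are $\omega$-orthogonal to $e_1$ and $\omega(e_2',e_4')=1$. So there is a basis $e_1,e_2',e_3',e_4'$ as in Proposition~\ref{normal} 3). In this basis $A$ has the shape \eqref{matrix} with $p_0=0$, and therefore anticommutes with $\operatorname{diag}(1,-1,1,-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The sheaf $\e_p$ gives i)$\,\Rightarrow\,$iii), and Proposition~\ref{normal} gives the converse and stability. The remaining claims are Propositions~\ref{zeros} and~\ref{involution}.
\end{proof}

\subsection{Non-existence}

Put $\delta=5\dim S_m-10-\dim S_{2m}$. For $n=3$ we have
\begin{equation}\label{delta}
\delta=5\binom{m+3}{3}-10-\binom{2m+3}{3}=\frac{(m-1)(4-m)(m+3)}{2},
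\end{equation}
which equals $5,6,0$ for $m=2,3,4$.

\begin{pr}\label{nonexistence}
The general double covering has no rank $2$ Ulrich sheaf if $n\ge5$, if $n=4$ and $m\ge2$, or if $n=3$ and $m\ge5$.
\end{pr}
\begin{proof}
By Proposition~\ref{normal}, it suffices to show that a general $b$ is not in the image of $\sigma$. For $n\ge5$ this follows from \eqref{nozero}, since any five forms have a common zero.

Let $n=3$ or $4$. The orthogonal group of $Q$ has dimension $10$ and acts on $S_m^5$ preserving the fibres of $\sigma$. The action is free on the dense open set of linearly independent quintuples. So the image of $\sigma$ has dimension at most $5\dim S_m-10$, and we need only check that $\delta<0$. For $n=3$ use \eqref{delta}. For $n=4$, by inclusion--exclusion, $-\delta$ counts the monomials of degree $2m$ with all exponents less than $m$, and $x_0^{m-1}x_1^{m-1}x_2x_3$ is one of them.
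\end{proof}

\section{Moduli spaces of rank $2$ Ulrich bundles}

It remains to compute the cohomology of $\sEnd(\e_p)$. By Lemma~\ref{dictionary}, this amounts to finding the matrices that commute with $A(p)$.

\begin{pr}\label{ext}
Let $n=3$ and let $X$ be smooth, with $b=Q(p)$. Then, for $\e=\e_p$,
\[\Ext^2(\e,\e)\cong\big(S/(p_0,\dots,p_4)\big)_{2m},\qquad \ext^1(\e,\e)=\delta+\ext^2(\e,\e),\]
and $\Ext^3(\e,\e)\cong H^3(\p^3,\os(-m))$.
\end{pr}
\begin{proof}
\textbf{Step 1: the centraliser.} Choose a $Q$-orthonormal basis of $\gk^5$ and let $\gamma_0,\dots,\gamma_4$ be the corresponding constant matrices \eqref{matrix}. They satisfy $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. We have $A:=A(p)=\sum q_i\gamma_i$, where the $q_i$ are obtained from the $p_i$ by an invertible linear substitution.

The sixteen matrices $1$, $\gamma_i$, $\gamma_i\gamma_j$ $(i<j)$ are simultaneous eigenvectors for the conjugations by the $\gamma_l$. The eigenvalue is $-1$ for no $l$, for $l\ne i$ and for $l\in\{i,j\}$ respectively, and is $1$ otherwise. These patterns are distinct, so the matrices form a basis of $\End(W)$. If $V$ is the span of the $\gamma_i$, we can therefore identify $\End(W)=\gk\oplus V\oplus\bigwedge^2V$, with $\gamma_i\gamma_j=\gamma_i\wedge\gamma_j$ for $i\neq j$. Now
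\[\tfrac12[A,\gamma_j]=\sum_{i\ne j}q_i\gamma_i\gamma_j,\qquad \tfrac12[A,\gamma_i\gamma_j]=q_i\gamma_j-q_j\gamma_i .\]
In other words $\frac12[A,-]$ kills $\gk$, maps $V$ to $\bigwedge^2V$ by exterior product with $q=(q_i)$, and maps $\bigwedge^2V$ to $V$ by contraction with $q$. By \eqref{nozero} the vector $q$ vanishes nowhere, so both of its Koszul complexes are exact. Hence
\[f_*\sEnd(\e)\cong\os\oplus\os(-m)\oplus\ck,\]
where $\ck$ fits in the exact sequence on $\p^3$
\[0\to\ck\to\os^{10}\to\os(m)^5\xrightarrow{(q_0,\dots,q_4)}\os(2m)\to0 .\]

\textbf{Step 2: cohomology.} The last three sheaves have no higher cohomology. So $H^i(\ck)$ is the $i$-th cohomology of the complex
\[\gk^{10}\to S_m^5\xrightarrow{(q_0,\dots,q_4)}S_{2m},\]
placed in degrees $0,1,2$. In particular $H^2(\ck)=(S/(p_0,\dots,p_4))_{2m}$, $H^3(\ck)=0$ and $\chi(\ck)=-\delta$. Moreover $H^0(\ck)=0$, because $\e$ is stable and hence simple. The claims follow from $\Ext^i(\e,\e)=H^i(\os)\oplus H^i(\os(-m))\oplus H^i(\ck)$.
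\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The first claim follows from Corollary~\ref{existence} and Proposition~\ref{nonexistence}. An Ulrich sheaf of rank $1$ would be some $\os_X(a)$ with $h^0(\os_X(a))=2$ and $h^0(\os_X(a-1))=0$, which is impossible.

Let $n=3$ and $m\in\{2,3,4\}$. By Corollary~\ref{existence} we have $b=Q(p)$ with $p\in\Omega$. For any such $p$, Proposition~\ref{ext} and \eqref{delta} give $\Ext^2(\e_p,\e_p)=0$ and $\ext^1(\e_p,\e_p)=5,6,0$.

In characteristic $0$, generic smoothness gives $\sigma^{-1}(b)\subset\Omega$ for general $b$. By Proposition~\ref{normal}, every rank $2$ Ulrich bundle on $X$ is then $\e_p$ for some $p\in\Omega$. These bundles are stable, and by semicontinuity they form an open subscheme of the moduli space of stable sheaves. We conclude by (F3).
\end{proof}

\begin{rem}
Proposition~\ref{ext} also recovers two further results of \cite{V1}. For $m=4$ and $p\in\Omega$ the dimensions $\ext^i(\e_p,\e_p)$ are $1,0,0,1$, so $\e_p$ is spherical. For $m=2$ and $\iota^*\e\cong\e$ we can take $p_0=0$. Then $p_1,\dots,p_4$ is a regular sequence of quadrics, so $\ext^2(\e,\e)=1$ and $\ext^1(\e,\e)=6$.
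\end{rem}

\begin{rem}
In the body of \cite{V1}, existence is stated over any infinite field $\gk$ with $\operatorname{char}\gk\neq2$. What is proved there, and here, is that $\sigma$ is dominant; Lemma~\ref{five} holds over any such field. This gives a bundle over $\overline\gk$ for general $b$, and a bundle over $\gk$ for a Zariski dense set of $b$.

One cannot ask for a bundle over $\gk$ for all $b$ in a Zariski open set. Take $\gk=\Q$, $n=3$ and $m=4$. The isomorphism $\det\e\cong\os_X(4)$ descends to $\Q$, so the proof of Proposition~\ref{normal} shows that a bundle over $\Q$ gives $b=Q(p)$ with $p$ rational. Let $\Delta(p)$ be a fixed $5\times5$ minor of the matrix of coefficients of $p$. It is invariant under $SO(Q)$, and $\delta=0$. So the closure of the image of $(\sigma,\Delta)$ is an irreducible variety, generically finite over $S_8$. Its degree over $S_8$ is at least $2$, since $\Delta(-p)=-\Delta(p)$. By Hilbert's irreducibility theorem, a Zariski dense set of rational $b$ is not in the image of its rational points.
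\end{rem}

\end{document}
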